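# A three-alphabet factorization for punctured hexagons and the Okada–Krattenthaler conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okada and Krattenthaler counted the lozenge tilings of a punctured hexagon by showing that a certain sum of products of Schur functions is a product of four rectangular Schur functions. They conjectured a stronger identity. We prove their conjecture and extend it by one more variable. Both identities are specializations of a fourfold factorization in which the strips of all three lattice directions carry variables. We also give a determinant formula for a triangular hole of any odd size, in any position, with arbitrary strip variables.

## 1. Introduction

### 1.1 Previous results

Let $a,b\ge1$ and $0\le p\le a+b$. Consider the sets $L=\{l_0<\dots<l_a\}\subseteq\{0,\dots,a+b\}$ that contain $p$, and write $L\setminus\{p\}=\{k_1>\dots>k_a\}$. Define partitions $\lambda,\mu$ through their conjugates:
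$$\lambda'_i=k_i-a+i\quad(1\le i\le a),\qquad \mu'_{i+1}=b+i-l_i\quad(0\le i\le a).$$
For finite sets of variables $X,Y$, put
$$\Sigma_{a,b,p}(X;Y)=\sum_L s_\lambda(X)\,s_\mu(Y).$$

For $a\equiv b\pmod 2$ and $p=(a+b)/2$, this is the sum of Okada and Krattenthaler [OK]. Their $i_h$ is $l_{h-1}-p$, and any of the $a+1$ indices may be the one with $i_h=0$. They conjectured [OK, Conjecture 5] that
$$
\begin{aligned}
\Sigma_{a,b,\frac{a+b}2}(Y\cup\{u_1,u_2\};Y)={}&s_{(\lceil (a+1)/2\rceil^{\lfloor b/2\rfloor})}(Y)\; s_{(\lceil a/2\rceil^{\lceil b/2\rceil})}(Y\cup\{u_1\})\\
&\times s_{(\lceil a/2\rceil^{\lceil b/2\rceil})}(Y\cup\{u_2\})\; s_{(\lfloor a/2\rfloor^{\lceil (b+1)/2\rceil})}(Y\cup\{u_1,u_2\}).
\end{aligned}\tag{1}
$$
Their main theorem [OK, Theorem 3] is the case $u_2=0$. It counts the tilings of a hexagon with a central or nearly central unit triangle removed [OK, Theorems 1 and 4]. I know of no earlier proof of (1).

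Later work enlarged and moved the hole. Ciucu, Eisenkölbl, Krattenthaler and Zare [CEKZ] found the plain count and a signed count for a central triangle of any size. Rosengren [R] treated any size and position, with a one-parameter weight, by a determinant whose order depends on the distance of the hole from the centre. These results do not retain the free variables of the Schur function identity.

### 1.2 The Schur function identity

**Theorem A.** Let $a,b\ge1$, and let $\ell\in\{0,1,2,3\}$ satisfy $\ell\equiv a+b\pmod2$. Put $p=(a+b+\ell-2)/2$ and $U=\{u_1,\dots,u_\ell\}$. For $I\subseteq\{1,2,3\}$ put
$$U_I=\{u_i: i\in I,\ i\le\ell\},\qquad a_I=\frac{a+\ell-1+|I|}2-|U_I|,\qquad b_I=\frac{b-1+|I|}2 .$$
Then
$$\Sigma_{a,b,p}(Y\cup U;Y)=\prod_{\substack{I\subseteq\{1,2,3\}\\ |I|\equiv b-1\ (\mathrm{mod}\ 2)}} s_{(a_I^{\,b_I})}(Y\cup U_I).$$

The case $\ell=1$ is the main theorem of [OK], and **the case $\ell=2$ is conjecture (1)**. The case $\ell=3$ goes beyond the conjecture. For example, with $a=1$, $b=2$ it reads
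$$s_{21}(Y)+e_1(Y\cup U)h_2(Y)+e_3(Y\cup U)=\prod_{i=1}^3\bigl(e_1(Y)+u_i\bigr).$$

### 1.3 Regions with three families of variables

Let $(a_1,a_2,a_3)=(a,b,c)$ and $m$ be nonnegative integers, and put $d=a+b+c+m$. Label the unit cells of a lattice triangle of side $d$ by triples $(i,j,k)$ of nonnegative integers. The *up cells* have sum $d-1$ and the *down cells* have sum $d-2$.

The cells with a given $i$ form a strip of family 1, which carries a variable $x_i$. Likewise the strips of families 2 and 3 carry variables $y_j$ and $z_k$. A lozenge consists of a down cell $(i,j,k)$ and an adjacent up cell, and is weighted as follows.

| type | up cell | weight |
|---|---|---|
| 1 | $(i+1,j,k)$ | $y_j-z_k$ |
| 2 | $(i,j+1,k)$ | $x_i-z_k$ |
| 3 | $(i,j,k+1)$ | $x_i-y_j$ |

The weight $w(\mathcal T)$ of a tiling is the product of the weights of its lozenges. All weights are positive when $x_i>y_j>z_k$ for all $i,j,k$.

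Removing the corners $\{i\ge d-a\}$, $\{j\ge d-b\}$, $\{k\ge d-c\}$ leaves a hexagon with sides $a,b+m,c,a+m,b,c+m$. Choose integers $p_1,p_2,p_3$ with
$$p_1+p_2+p_3=d-m,\qquad 0\le p_s\le d-m-a_s .$$
Remove also the *hole* $\{i\ge p_1,\ j\ge p_2,\ k\ge p_3\}$, a triangle of side $m$. Call the remaining region $R$.

Let $\chi(\mathcal T)$ count the lozenges $\{(i,j,p_3-1),(i,j,p_3)\}$ of $\mathcal T$ with $i\ge p_1$, and put
$$Z=\sum_{\text{tilings }\mathcal T\text{ of }R}(-1)^{(m+1)\chi(\mathcal T)}\,w(\mathcal T).$$
For odd $m$ this is the ordinary generating function. For even $m$ it is a signed count of the kind studied in [CEKZ].

An *alphabet* is a finite collection $A=A_1\sqcup A_2\sqcup A_3$ of variables, each assigned to a family. If $|A|=2e$, let $H(A)$ be the unsigned generating function of the hexagon **without a hole** whose sides are $e-|A_1|$, $e-|A_2|$, $e-|A_3|$ and whose strips carry the variables of $A$. Put $H(A)=0$ if a side is negative. Otherwise $H(A)$ is a nonzero polynomial, by positivity. By Proposition 4 below, the order of the variables within a family does not matter.

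Write $V(A)$ for the Vandermonde product of all members of $A$, and put $\Delta(A)=V(A_1)V(A_2)V(A_3)$. These products are needed only up to sign.

The three sides of the hole divide the strip variables of $R$ into two alphabets $F$ and $G$. Here
$$F_1=\{x_0,\dots,x_{p_1-1}\},\qquad G_1=\{x_{p_1},\dots,x_{d-a-1}\},$$
and similarly for the other two families. We allow $F$ and $G$ to share variables:
$$F=C\sqcup N,\qquad G=C\sqcup P,$$
where the members of $C,N,P$ are independent indeterminates. Taking $C=\emptyset$ imposes no condition. Counting strips gives
$$|P|=|N|+3m,\qquad |C|=d-m-|N|,\qquad 2|C_s|=d-a_s-|P_s|-|N_s|.\tag2$$

**Theorem B.** Let $a,b,c\ge1$, $m=1$ and $N=\emptyset$, so that $|P|=3$. Then
$$Z=\prod_{\substack{I\subseteq P\\ |I|\equiv|C|\ (\mathrm{mod}\ 2)}}H(C\cup I).$$

The triple $(|P_1|,|P_2|,|P_3|)$ records the position of the puncture, and all ten triples with sum 3 are covered. The central position is $(1,1,1)$. The permutations of $(2,1,0)$ are the positions of [OK, Theorem 4]. Theorem A is a degeneration of Theorem B that keeps only one of the three families of variables.

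Some restriction is necessary for a product formula. For instance,
$$\Sigma_{1,1,1}(Y\cup U;Y)=e_1(Y)^2+e_1(Y)e_1(U)+e_2(U)$$
is irreducible when $|U|\ge3$. In general the product is replaced by a determinant.

**Theorem C.** Let $m\ge0$ and the position of the hole be arbitrary. Suppose that $|C|$ is even and $|C_s|\le|C|/2$ for each $s$. Put
$$K(u,v)=\Delta(\{u,v\})^2\,H(C\cup\{u,v\})^2,$$
and let $w_s$ be an auxiliary variable of family $s$, for $s=1,2,3$. Then
$$
Z=\pm\frac{H(C)^{\,4-2|N|-3m}}{\Bigl(2\prod_{r<s}H(C\cup\{w_r,w_s\})\Bigr)^{m}}\cdot
\frac{\prod_{u\in P,\,v\in N}(u-v)}{\Delta(P\cup N)}\cdot
\det\left[\ \frac{K(u,v)}{u-v}\ \middle|\ u^kK(u,w_s)\ \right].
$$
The rows are indexed by $u\in P$. The left columns are indexed by $v\in N$, and the right columns by the pairs $(k,s)$ with $0\le k<m$ and $1\le s\le3$. The sign does not depend on the values of the variables.

The hypotheses always hold for $C=\emptyset$. At the other extreme, suppose $F$ and $G$ share as many variables as possible. Put $\delta_s=|G_s|-|F_s|$, so that the central position is $\delta=(m,m,m)$. The determinant then has order $\sum_s\max(\delta_s,0)$, or one more if a variable must be taken out of $C$ to make $|C|$ even. By (2), the inequalities hold once $a,b,c\ge m+|N|$. So the order depends only on the size and displacement of the hole, and not on the size of the hexagon. Further coincidences among the variables are handled by taking limits, since $Z$ is a polynomial.

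Theorem C complements Rosengren's theorem. It allows arbitrary strip variables, but it does not give his closed forms, nor the unsigned count for even $m$.

### 1.4 Method and credits

We show that $H$ is the determinant of a map $q\mapsto q\cdot f$, where $f$ is a vector of three polynomials. Similarly, $Z$ is governed by the map $M\mapsto Mf$ on *symmetric* $3\times3$ matrices. Passing from the first map to the second raises a certain determinant to the fourth power, which explains the four factors.

Several ingredients are borrowed.

- The weights are a rational form of Kenyon's isoradial weights, and the polynomials in Lemma 2 are versions of his discrete exponentials [K].
- With two families of variables, the symmetry of $H$ is due to Morales, Pak and Panova; see [PP].
- Cook and Nagel [CN] relate tilings of punctured triangles to syzygy bundles.
- Section 2 is standard material on determinants of complexes [GKZ, Appendix A].
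- The pair $(g,h)$ of Section 4 is a $\mu$-basis in the sense of [CSC].
- The exponent 4 is the Dynkin index of the symmetric square for $SL_2$, familiar from determinant line bundles [KNR]. We prove the form we need directly.

## 2. Determinants of exact sequences

We write $\doteq$ for equality up to sign. In Sections 2–5, distinct variables are taken to be complex numbers algebraically independent over $\mathbb Q$. An identity up to sign at such a point is an identity of rational functions with a fixed sign.

All vector spaces have chosen bases. The *index* of an exact sequence
$$0\to E\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }Q\to0$$
is
$$\tau=1/\det\bigl(\alpha(\text{basis of }E),\ \text{lifts of the basis of }Q\bigr).$$
It does not depend on the lifts. For any $v_1,\dots,v_q\in W$, where $q=\dim Q$, we have
$$\det(\beta v_1,\dots,\beta v_q)=\tau\cdot\det\bigl(\alpha(\text{basis of }E),v_1,\dots,v_q\bigr).\tag3$$
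Up to sign, indices multiply under direct sums, and the dual sequence has index $1/\tau$. The index of a surjection with based kernel, or of an injection with based cokernel, means the index of the associated sequence.

Let $\Pi_e$ be the space of polynomials in $t$ of degree less than $e$, with the monomial basis. For a set $A$ of at most $e$ distinct numbers, put $\pi_A=\prod_{u\in A}(t-u)$. The *evaluation sequence*
$$0\to\Pi_{e-|A|}\xrightarrow{\ \cdot\,\pi_A\ }\Pi_e\longrightarrow\mathbb C^A\to0\tag4$$
has index $\pm V(A)$. To see this, apply (3) to $1,t,\dots,t^{|A|-1}$.

**Lemma 1.**

(a) Suppose two exact sequences $(\alpha,\beta)$ and $(\alpha',\beta')$, of indices $\tau$ and $\tau'$, have the same middle space, and that $\beta'\alpha$ is square. Then $\tau\det(\beta'\alpha)\doteq\tau'\det(\beta\alpha')$.

(b) Suppose $\varepsilon'\beta=\beta'\varepsilon$ is a commutative square of surjections with based kernels, and $\dim\ker\beta=\dim\ker\beta'$. Then
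$$\frac{\tau(\varepsilon)}{\tau(\varepsilon')}\det\bigl(\ker\varepsilon\xrightarrow{\beta}\ker\varepsilon'\bigr)\doteq\frac{\tau(\beta)}{\tau(\beta')}\det\bigl(\ker\beta\xrightarrow{\varepsilon}\ker\beta'\bigr).$$

(c) Suppose $\Psi_1\kappa=\kappa'\Psi_0$ is a commutative square of injections with based cokernels. Suppose that $\kappa,\kappa'$ have index $\pm1$ and cokernels of equal dimension. Then
$$\det(\operatorname{coker}\kappa\to\operatorname{coker}\kappa')\doteq\frac{\tau(\Psi_0)}{\tau(\Psi_1)}\det(\operatorname{coker}\Psi_0\to\operatorname{coker}\Psi_1).$$

*Proof.* (a) Apply the map $(\beta,\beta')$ to the basis that defines $\tau$. The resulting matrix is block triangular, so $\det(\beta,\beta')\doteq\tau\det(\beta'\alpha)$. Now exchange the two sequences.

(b) Choose a basis of $W_0=\ker(\varepsilon'\beta)$ and put $\tau_0=\tau(\varepsilon'\beta)$. Lifting bases in two steps shows that the sequences
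$$0\to\ker\beta\to W_0\to\ker\varepsilon'\to0,\qquad 0\to\ker\varepsilon\to W_0\to\ker\beta'\to0$$
have indices $\pm\tau(\beta)\tau(\varepsilon')/\tau_0$ and $\pm\tau(\varepsilon)\tau(\beta')/\tau_0$. Apply (a).

(c) Apply (b) to the transposed square. ∎

## 3. From tilings to polynomials

Give new variables to the strips that lie entirely in the removed corners. Define a linear map from the span of the down cells to the span of the up cells by
$$\kappa[i,j,k]=(y_j-z_k)[i+1,j,k]+(z_k-x_i)[i,j+1,k]+(x_i-y_j)[i,j,k+1].$$
It restricts to every subtriangle $T=\{i\ge i_0,\ j\ge j_0,\ k\ge k_0\}$. For an up cell of $T$, put
$$\phi_T[i,j,k]=\prod_{i_0\le l<i}(t-x_l)\prod_{j_0\le l<j}(t-y_l)\prod_{k_0\le l<k}(t-z_l).$$

**Lemma 2.** If $T$ has side $e\ge0$, then
$$0\to\mathbb C^{\mathrm{down}(T)}\xrightarrow{\ \kappa\ }\mathbb C^{\mathrm{up}(T)}\xrightarrow{\ \phi_T\ }\Pi_e\to0$$
is exact, with index $\pm1$.

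*Proof.* Relabel so that $i_0=j_0=k_0=0$. The identity
$$(y-z)(t-x)+(z-x)(t-y)+(x-y)(t-z)=0$$
gives $\phi_T\kappa=0$. Put $D=\prod_{i+j\le e-2}(x_i-y_j)\ne0$.

The submatrix of $\kappa$ on the up cells with $k\ge1$ is triangular when ordered by $k$. Its determinant is $\pm D$.

The other $e$ up cells give the polynomials $\phi_T[i,e-1-i,0]$. Those with $i\ge1$ are divisible by $t-x_0$, and the one with $i=0$ takes the value $\prod_{j\le e-2}(x_0-y_j)$ at $x_0$. By (4) with $A=\{x_0\}$ and induction on $e$, their determinant is also $\pm D$.

Exactness now follows by counting dimensions, and (3) gives the index. ∎

An inclusion of subtriangles commutes with $\kappa$. On the spaces $\Pi_e$ it induces multiplication by $\pi_A$, where $A$ consists of the variables of the strips between corresponding sides of the two triangles.

**Lemma 3.** The submatrix $\kappa_R$ of $\kappa$ on the cells of $R$ has the expansion
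$$\det\kappa_R=\pm\sum_{\mathcal T}(-1)^{m\chi(\mathcal T)}w(\mathcal T),$$
term by term.

*Proof.* The nonzero terms of the determinant correspond to tilings. The number of lozenges of type $s$ is the sum of the $s$-th coordinates of the up cells minus the same sum for the down cells. It is therefore independent of the tiling. So using $z_k-x_i$ in place of $x_i-z_k$ changes only the overall sign.

It remains to find the sign of the permutation. Order the cells of each orientation first by $k$ and then by $i$, and call the cells with fixed $k$ a row. The number of type 3 lozenges between two consecutive rows is determined by counting cells.

In each row, move the up cells of type 3 lozenges to the front and the down cells of type 3 lozenges to the back, keeping relative orders. The tiling then becomes the order-preserving bijection. Its sign is therefore a constant times $(-1)^\sigma$, where $\sigma$ is the sum of the original ranks of the moved cells within their rows.

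The rank of a cell $(i,j,k)$ is $i$, minus a constant depending on its row and orientation, minus the number of hole cells of that orientation preceding it in the row. The hole cells of a row precede a cell of $R$ exactly when that cell has $i\ge p_1$. The hole has equally many up cells in row $k$ and down cells in row $k-1$, except for $k=p_3$, where the numbers are $m$ and $0$. The two cells of a type 3 lozenge have the same $i$. Hence $\sigma\equiv m\chi(\mathcal T)+\text{const}\pmod2$. ∎

**Proposition 4.**

(a) If $|A|=2e$ and all $|A_s|\le e$, then $H(A)$ is, up to sign, the determinant of
$$\bigoplus_s\Pi_{e-|A_s|}\to\Pi_e,\qquad (q_s)\mapsto\sum_s\pi_{A_s}q_s .$$
In particular, $H(A)$ is symmetric in each family.

(b) Consider symmetric $3\times3$ matrices $M$ with $M_{ss}\in\Pi_{a_s}$ and $M_{rs}\in\Pi_{d-p_r-p_s}$ for $r\ne s$, using the entries with $r\le s$ as coordinates. Define
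$$\Phi(M)=\Bigl(\pi_{G_s}M_{ss}+\sum_{r\ne s}\pi_{F_r}M_{rs}\Bigr)_{s=1,2,3}\in\bigoplus_s\Pi_{d-p_s}.$$
Both spaces have dimension $2d+m$, and $\det\Phi\doteq2^mZ$.

*Proof.* (a) Map the direct sum of the three corners into the big triangle by inclusion. Let $\Psi_0$ and $\Psi_1$ be this map on down cells and on up cells. Both have index $\pm1$, and the induced map between their cokernels is the restriction of $\kappa$ to the hexagon. Apply Lemmas 1(c) and 2, and then Lemma 3 with $m=0$.

(b) Let $T_1=\{i\ge p_1\}$, $T_2=\{j\ge p_2\}$ and $T_3=\{k\ge p_3\}$. They cover all cells, since a cell outside all three would have coordinate sum at most $d-m-3$. Their common intersection is the hole.

Define $\Psi$ from the direct sum of the three corners and the three triangles $T_r\cap T_s$ to the direct sum of $T_1,T_2,T_3$. It sends a cell of the $s$-th corner to its copy in $T_s$. It sends a cell of $T_r\cap T_s$ to the **sum** of its copies in $T_r$ and $T_s$. Again let $\Psi_0,\Psi_1$ be its parts on down and up cells. The map $\Psi$ commutes with $\kappa$ and induces $\Phi$ on the polynomial spaces.

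The map $\Psi$ is a direct sum of blocks, one for each cell.

- For a corner cell, the block is $(1)$ or $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
- For a hole cell, it is $\left(\begin{smallmatrix}0&1&1\\1&0&1\\1&1&0\end{smallmatrix}\right)$, of determinant 2.
- For a cell of $R$, it is $0\to\mathbb C$ or $\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right):\mathbb C\to\mathbb C^2$.

So $\Psi$ is injective, and its cokernel has one basis vector for each cell of $R$. If $k\ge p_3$, take the class of the copy in $T_3$. If $k<p_3$, take the class of the copy in $T_1$, or minus the class of the copy in $T_2$; these agree when both exist.

With these bases each hole cell contributes $\pm\frac12$ to the index, and every other cell contributes $\pm1$. The hole has $m$ more up cells than down cells, so $\tau(\Psi_0)/\tau(\Psi_1)\doteq2^m$.

The map induced by $\kappa$ on the cokernels agrees with $\kappa_R$, except possibly on lozenges joining row $p_3-1$ to row $p_3$. Such a lozenge of $R$ lies in exactly one of $T_1,T_2$. Its entry changes sign exactly when it lies in $T_1$, that is, when it is counted by $\chi$. By Lemma 3, the induced map has determinant $\pm Z$. Lemma 1(c) completes the proof. ∎

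## 4. The fourth-power lemma

Let $n_1,n_2,n_3\ge0$ have sum $n$. Put $n_-=\lfloor n/2\rfloor$ and $n_+=\lceil n/2\rceil$, and assume that every $n_s\le n_-$. Identify $\Pi_e$ with the binary forms of degree $e-1$, that is, with the sections of $\mathcal O(e-1)$ on $\mathbb P^1$.

Consider pairs of column vectors $g,h$ whose entries $g_s,h_s$ are forms of degrees $n_--n_s$ and $n_+-n_s$. Call the pair *regular* if $g$ and $h$ are linearly independent at every point of $\mathbb P^1$. The cross product $f=g\times h$ has entries of degrees $n_1,n_2,n_3$.

For $e\ge n_+$, consider the sequence
$$0\to\Pi_{e-n_-}\oplus\Pi_{e-n_+}\to\bigoplus_s\Pi_{e-n_s}\to\Pi_e\to0,\tag{$\mathrm L_e$}$$
with maps $(q_0,q_1)\mapsto q_0g+q_1h$ and $q\mapsto q\cdot f$.

For $e\ge2n_+$, consider the sequence
$$0\to\Pi_{e-2n_-}\oplus\Pi_{e-n}\oplus\Pi_{e-2n_+}\to\bigoplus_{r\le s}\Pi_{e-n_r-n_s}\to\bigoplus_s\Pi_{e-n_s}\to0.\tag{$\mathrm Q_e$}$$
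Its middle space is viewed as a space of symmetric matrices, and its maps are
$$(q_0,q_1,q_2)\mapsto q_0\,gg^{\mathsf T}+q_1(gh^{\mathsf T}+hg^{\mathsf T})+q_2\,hh^{\mathsf T},\qquad M\mapsto Mf.$$

**Lemma 5.** For a regular pair, all these sequences are exact. There is a number $\theta\ne0$ such that every $(\mathrm L_e)$ has index $\pm\theta$ and every $(\mathrm Q_e)$ has index $\pm\theta^4$.

*Proof.* *Exactness.* At a point of $\mathbb P^1$, change basis so that $g,h$ are the first two coordinate vectors. Then $f$ is a nonzero multiple of the third dual vector, and both sequences are visibly exact on the fibres. So they come from exact sequences of vector bundles. The left-hand bundles are sums of line bundles of degree at least $-1$, and these have $H^1=0$. Hence the sequences of sections are exact. This argument works in every characteristic.

*The indices are proportional.* The non-regular pairs form a closed cone $B$ in the affine space of all pairs. The pairs that are dependent at $t=0$ form the preimage, under a surjective linear map, of the irreducible variety of $3\times2$ matrices of rank at most 1. The cone $B$ is the union of the translates of this set under the connected group $SL_2$. So $B$ is irreducible.

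It follows that a nowhere vanishing regular function on the complement of $B$ is a constant times an integer power of the equation of $B$. If $B$ is not a hypersurface, such a function is constant. In either case, it is constant if it is homogeneous of degree 0.

By (3), each index is locally a quotient of complementary maximal minors of the two maps, with a fixed sign. It is therefore regular and nowhere zero off $B$. Under simultaneous scaling of $g$ and $h$, the index of $(\mathrm L_e)$ is homogeneous of degree
$$2e-(2e-n)=n,$$
and the index of $(\mathrm Q_e)$ is homogeneous of degree
$$2(3e-n)-2(3e-3n)=4n.$$
Put $\theta=\tau(\mathrm L_{n_+})$. Then $\tau(\mathrm L_e)/\theta$ and $\tau(\mathrm Q_e)/\theta^4$ are constants.

*The constants.* The pair
$$g=(t^{\,n_--n_1},1,0)^{\mathsf T},\qquad h=(0,t^{\,n_+-n_2},1)^{\mathsf T}$$
is regular over every field. Indeed, the minor on the last two coordinates is 1 at finite points, and the minor on the first two is 1 at infinity. For this pair the sequences are defined over $\mathbb Z$ and are exact modulo every prime. By (3), each index is a rational number that is a unit at every prime, so it is $\pm1$. Hence the constants are $\pm1$. ∎

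## 5. Proofs of Theorems B and C

Put $n_s=|C_s|$, $n=|C|$ and $f_s=\pi_{C_s}$. In both theorems $n_s\le n_-$. For Theorem B this follows from (2), which gives $n-2n_s=a_s+|P_s|-1\ge0$. In both theorems we also have $d\ge2n_+$, because $d=n+|N|+m$ and either $n$ is even or $m=1$.

### 5.1 A regular pair with $g\times h=f$

The $f_s$ have no common zero on $\mathbb P^1$. So the kernel of $f:\bigoplus_s\mathcal O(-n_s)\to\mathcal O$ is a bundle of rank 2 and degree $-n$. Every vector bundle on $\mathbb P^1$ splits, so the kernel is $\mathcal O(-n')\oplus\mathcal O(-n'')$ with $n'\le n''$ and $n'+n''=n$.

Suppose $n'<n_-$. Then there is a nonzero $q\in\bigoplus_s\Pi_{n_--n_s}$ with $q\cdot f=0$. If $n$ is even, this contradicts $H(C)\ne0$, by Proposition 4(a). If $n$ is odd, take a new variable $u$ of family 1. Then $(q_1,(t-u)q_2,(t-u)q_3)$ contradicts $H(C\cup\{u\})\ne0$ in the same way.

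Thus $(n',n'')=(n_-,n_+)$, and generators $g,h$ of the two summands form a regular pair. Their cross product is a nonzero constant multiple of $f$. Rescale so that $g\times h=f$, and let $\theta$ be as in Lemma 5. For a variable $u$ of family $s$, write
$$g_u=g_s(u),\qquad h_u=h_s(u),\qquad\text{and put}\quad\langle u,v\rangle=g_uh_v-h_ug_v .$$

### 5.2 Hexagons and holed hexagons in terms of $g$ and $h$

The next lemma is an analogue of Christoffel's formula for orthogonal polynomials.

**Lemma 6.** Let $I$ be an alphabet of distinct variables outside $C$, with $n+|I|=2e$. Then
$$\Delta(I)\,H(C\cup I)\doteq\theta\,\det\bigl[\,u^kg_u\ \ (0\le k<e-n_-)\ \big|\ u^kh_u\ \ (0\le k<e-n_+)\,\bigr]_{u\in I}.$$

*Proof.* Suppose $|I_s|\le e-n_s$ for all $s$. Apply Lemma 1(a) to $(\mathrm L_e)$ and to the direct sum of the sequences (4) that evaluate $\Pi_{e-n_s}$ on $I_s$. Then use Proposition 4(a).

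If $|I_s|>e-n_s$ for some $s$, the left side is 0 by definition. The rows indexed by $I_s$ are functionals that factor through $\Pi_{e-n_s}$, so they are dependent and the right side is 0 too. ∎

In particular, for even $n$,
$$H(C)\doteq\theta,\qquad \Delta(\{u,v\})\,H(C\cup\{u,v\})\doteq\theta\,\langle u,v\rangle.\tag5$$

Let $\Lambda$ be the linear map that sends $(q_0,q_1,q_2)\in\Pi_{d-2n_-}\oplus\Pi_{d-n}\oplus\Pi_{d-2n_+}$ to the numbers
$$q_0(u)g_u^2+2q_1(u)g_uh_u+q_2(u)h_u^2\qquad(u\in P),$$
$$q_0(v)g_v+q_1(v)h_v,\qquad q_1(v)g_v+q_2(v)h_v\qquad(v\in N).$$
By (2), its source and target both have dimension $3|N|+3m$.

**Proposition 7.** $\ 2^m\,V(N)\,\Delta(P\cup N)\,Z\doteq\theta^4\det\Lambda$.

*Proof.* We apply Lemma 1(b) to the following four maps.

- $\beta$ is the surjection $M\mapsto Mf$ of $(\mathrm Q_d)$. Its index is $\pm\theta^4$.
- $\varepsilon$ evaluates $M_{ss}$ on $P_s\cup N_s$, and $M_{rs}$ on $N_r\cup N_s$ for $r<s$. Its target is $\mathbb C^P\oplus\bigoplus_{v\in N}\mathbb C^3$, where the summand for $v\in N_s$ records row $s$ of $M(v)$.
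- $\varepsilon'$ evaluates the $s$-th component of $\bigoplus_s\Pi_{d-n_s}$ on $N_s$.
- $\beta'$ is zero on $\mathbb C^P$ and is $\xi\mapsto\xi\cdot f(v)$ on the summand for $v$.

Clearly $\varepsilon'\beta=\beta'\varepsilon$. The maps $\varepsilon$ and $\varepsilon'$ are direct sums of evaluation maps (4), so
$$\frac{\tau(\varepsilon)}{\tau(\varepsilon')}\doteq\Delta(P\cup N)\,\frac{\prod_{r<s}V(N_r\cup N_s)}{\prod_sV(N_s)}\doteq\Delta(P\cup N)\,V(N).$$

The kernel of $\varepsilon$ consists of the matrices with
$$M_{ss}=\pi_{P_s}\pi_{N_s}M'_{ss},\qquad M_{rs}=\pi_{N_r}\pi_{N_s}M'_{rs}\quad(r\ne s).$$
By (2) and $p_s=n_s+|N_s|$, the matrix $M'$ ranges over the domain of $\Phi$. For such $M$ we have $(Mf)_s=\pi_{N_s}\Phi(M')_s$. So the map $\ker\varepsilon\to\ker\varepsilon'$ is $\Phi$, whose determinant is $\pm2^mZ$.

As a basis of $\ker\beta'$, take the standard basis of $\mathbb C^P$ together with $g(v),h(v)$ for each $v\in N$. Since $\det(g(v),h(v),\xi)=\xi\cdot f(v)$, the map $\beta'$ is surjective with index $\pm1$.

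Finally, let $M\in\ker\beta$ correspond to $(q_0,q_1,q_2)$. For $u\in P_s$, the entry $M_{ss}(u)$ is the first expression in the definition of $\Lambda$. For $v\in N_s$, row $s$ of $M(v)$ is
$$\bigl(q_0(v)g_v+q_1(v)h_v\bigr)\,g(v)^{\mathsf T}+\bigl(q_1(v)g_v+q_2(v)h_v\bigr)\,h(v)^{\mathsf T}.$$
So the map $\ker\beta\to\ker\beta'$ is $\Lambda$. ∎

### 5.3 Proof of Theorem B

Here $d=n+1$, and Proposition 7 reads $2\Delta(P)Z\doteq\theta^4\det\Lambda$, with $\Lambda$ of order 3.

If $n$ is even, the rows of $\Lambda$ are $(g_u^2,\,2g_uh_u,\,h_u^2)$. Vandermonde's formula gives
$$Z\doteq\theta\prod_{\{u,v\}\subset P}\frac{\theta\,\langle u,v\rangle}{\Delta(\{u,v\})}.$$
By (5), this is the claimed product up to sign.

If $n$ is odd, the rows are $(g_u^2,\,ug_u^2,\,2g_uh_u)$. Hence
$$Z\doteq\prod_{u\in P}(\theta g_u)\cdot\frac{\theta\det[\,g_u,\ ug_u,\ h_u\,]_{u\in P}}{\Delta(P)}.$$
By Lemma 6, this is $\pm\prod_{u\in P}H(C\cup\{u\})\cdot H(C\cup P)$.

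In both cases, $Z$ and the claimed product are nonnegative on the real open set $x_i>y_j>z_k$. So the identity holds with the plus sign. ∎

### 5.4 Proof of Theorem C

Here $q_0,q_1,q_2$ all lie in $\Pi_{|N|+m}$. In each of the three copies of this space, use the basis
$$\pi_N/(t-v)\quad(v\in N),\qquad t^k\pi_N\quad(0\le k<m).$$
Note that $\prod_{v\in N}\pi_N'(v)\doteq V(N)^2$. By (3) and (4), the new basis therefore has determinant $\pm V(N)$. So the matrix of $\Lambda$ in the new bases has determinant $\pm V(N)^3\det\Lambda$.

In this matrix, the two rows belonging to $v\in N$ vanish outside the three columns belonging to $v$. In those columns they equal
$$\pi_N'(v)\begin{pmatrix}g_v&h_v&0\\0&g_v&h_v\end{pmatrix}.$$
Laplace expansion along these two rows produces the factor $\pi_N'(v)^2$. It also replaces the three columns by their linear combination with coefficients $(h_v^2,-g_vh_v,g_v^2)$. The entry of this combined column in row $u\in P$ is $\pi_N(u)\langle u,v\rangle^2/(u-v)$. Doing this for every $v$ gives
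$$\det\Lambda\doteq2^m\,V(N)\prod_{u\in P}\pi_N(u)\cdot\det\left[\ \frac{\langle u,v\rangle^2}{u-v}\ \middle|\ u^kg_u^2,\ u^kg_uh_u,\ u^kh_u^2\ \right].\tag6$$

By (5), $K(u,v)=\theta^2\langle u,v\rangle^2$. Thus the three functions $K(u,w_s)$ are linear combinations of $g_u^2,\ g_uh_u,\ h_u^2$. The determinant of the coefficients is, up to sign,
$$2\theta^6\prod_{r<s}\langle w_r,w_s\rangle\doteq2\theta^3\prod_{r<s}H(C\cup\{w_r,w_s\}).$$
It is nonzero, because these three hexagons have nonnegative sides.

Make this change of columns in (6) for each of the $m$ values of $k$, and multiply each of the $|N|$ left columns by $\theta^2$. Substituting into Proposition 7 and using $\theta\doteq H(C)$ gives the formula. ∎

## 6. Proof of Theorem A

It suffices to treat large $|Y|$, since variables can afterwards be set to zero. Take $m=1$ and
$$c=2|Y|+\ell-1-b\ge1,\qquad (p_1,p_2,p_3)=\Bigl(|Y|,\ \frac{a+c+1}2,\ p\Bigr).$$
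The differences $|G_s|-|F_s|$ are then $\ell,\ 0,\ 3-\ell$. So Theorem B applies with $C_1=Y$, $P_1=U$, $P_2=\emptyset$ and $|P_3|=3-\ell$.

Number the members of $P$ as $1,2,3$, starting with $U$. We have $|C|=a+b+c\equiv b-1\pmod2$. By (2), the hexagon belonging to $C\cup I$ has sides
$$\tfrac12\bigl(a_s-1+|P_s|+|I|\bigr)-|I_s|\ \ge0 .$$
The first two of these are $a_I$ and $b_I$.

Now set all $y_j=0$ and all $z_k=-\zeta$. The three lozenge weights become $\zeta$, $x_i+\zeta$ and $x_i$. The number of lozenges of each type does not depend on the tiling. So the leading coefficient in $\zeta$ of each generating function counts tilings with weight $x_i$ for a type 3 lozenge in strip $i$, and weight 1 for the other lozenges. We compare leading coefficients in Theorem B, using the lattice paths of [OK].

Call the line between strips $i-1$ and $i$ of family 1 *line $i$*. Give position $k$ to the side of the up cell $(i,j,k)$ that lies on it. In strip $i$, a type 2 lozenge joins position $k$ on line $i$ to position $k$ on line $i+1$. A type 3 lozenge joins position $k$ to position $k-1$. Tilings thus correspond to families of nonintersecting paths. A single path that drops by $q$ while crossing strips with variables $X$ has generating function $e_q(X)$.

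In a hexagon with sides $a',b',c'$ and no hole, the paths run from positions $b',\dots,a'+b'-1$ to positions $0,\dots,a'-1$. The Lindström–Gessel–Viennot lemma and the dual Jacobi–Trudi identity $s_\lambda=\det(e_{\lambda'_i-i+j})$ [M, I.(3.5)] give the Schur function of shape $(a'^{\,b'})$. Hence the leading coefficient of $H(C\cup I)$ is $s_{(a_I^{\,b_I})}(Y\cup U_I)$.

In $R$, there are $a+1$ paths starting at positions $b,\dots,a+b$ on line 0. One ends at the hole, at position $p$ on line $|Y|$. The others end at positions $0,\dots,a-1$ on the last line. Fix the set $L\ni p$ of positions occupied on line $|Y|$. The parts of the paths on the two sides of this line contribute
$$\det\bigl(e_{b+j-l_i}(Y)\bigr)_{0\le i,j\le a}=s_\mu(Y),\qquad \det\bigl(e_{k_i-a+j}(Y\cup U)\bigr)_{1\le i,j\le a}=s_\lambda(Y\cup U).$$
Summing over $L$, the leading coefficient of $Z$ is $\Sigma_{a,b,p}(Y\cup U;Y)$. This proves Theorem A, and with it conjecture (1). ∎
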